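\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Bounded angle structures and embedded surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every ideal triangulation of a 3--manifold bounded by tori and Klein bottles is shown to carry a generalised angle structure with all angles in $[-2\pi,4\pi]$. The structure can be chosen with trivial peripheral holonomy and, if the manifold is orientable, with angles in $\pi\ZZ$. The interval is optimal for every such manifold. For a given triangulation, the largest possible value of the smallest angle is expressed in terms of embedded surfaces. For pseudo-manifolds, we give a necessary and sufficient condition for an angle structure with arbitrary prescribed areas and curvatures. These results sharpen theorems of Luo and Tillmann.
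\end{abstract}

\maketitle

\section{Introduction}

Fix an ideal triangulation $\tri$ of a 3--manifold $M$, the interior of a compact connected manifold whose boundary is not empty. This paper determines how close $(M;\tri)$ comes to having an angle structure. There is an exact formula for each triangulation, and there is an optimal bound valid for all triangulations at once.

A \emph{generalised angle structure} gives each edge of each tetrahedron a real angle, so that the three angles at any vertex of a tetrahedron add up to $\pi$ and the angles around any edge of $\tri$ add up to $2\pi$. It is a \emph{semi-angle structure} if no angle is negative, and an \emph{angle structure}, as studied by Casson and Rivin, if all angles are positive. Luo and Tillmann \cite[Theorem 1]{LT} show that a generalised angle structure exists exactly when the boundary consists of tori and Klein bottles. For orientable $M$, Neumann \cite{Ne} finds one with angles in $\pi\ZZ$ which is \emph{peripherally trivial}: its holonomy along essential simple curves in the vertex links is zero. Neither result controls the size of the angles.

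\begin{theorem}\label{thm:bounded}
The following conditions on $(M;\tri)$ are equivalent:
\begin{enumerate}
\item the boundary consists of tori and Klein bottles,
\item there is a generalised angle structure with all angles in $[-2\pi,4\pi]$.
\end{enumerate}
The structure in (2) can be chosen peripherally trivial, with angles in $\pi\ZZ$ if $M$ is orientable and in $\frac{\pi}{2}\ZZ$ if it is not.
\end{theorem}

Neither end of the interval can be moved, even if one fixes the manifold and gives up the conditions on holonomy and integrality.

\begin{theorem}\label{thm:sharp}
Every $M$ bounded by tori and Klein bottles has an ideal triangulation on which all generalised angle structures take both of the values $-2\pi$ and $4\pi$.
\end{theorem}

For a particular triangulation one can say more. Building on Kang and Rubinstein \cite{KR2}, Luo and Tillmann \cite[Theorems 2 and 3]{LT} characterise the existence of semi-angle and angle structures by the sign of a formal Euler characteristic $\chi^*$ on solutions of the normal surface equations. Such solutions are in general represented by branched surfaces, and $\chi^*$ is then not their Euler characteristic. We use embedded surfaces instead.

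A \emph{generalised normal surface} is a compact embedded surface that meets the tetrahedra in discs bounded by normal curves. A disc that is not a triangle is called \emph{helical}. It has $4(m+1)$ sides for some $m\ge0$, its \emph{index}. Thus quadrilaterals have index $0$ and octagons have index $1$. Write $h(F)$ for the number of helical discs of $F$ and $\ind(F)$ for the sum of their indices. Let $\mathcal F$ be the set of connected generalised normal surfaces with $h(F)\ge1$.

\begin{theorem}\label{thm:minmax}
Suppose that $M$ is bounded by tori and Klein bottles. The maximum of the smallest angle, over all generalised angle structures on $(M;\tri)$, is the least of the numbers
\[
\frac{\pi}{3}\qquad\text{and}\qquad -\pi\,\frac{\chi(F)+\ind(F)}{h(F)+\ind(F)},\quad F\in\mathcal F .
\]
In particular:
\begin{enumerate}
\item an angle structure exists if and only if $\ind(F)<-\chi(F)$ for all $F\in\mathcal F$,
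\item a semi-angle structure exists if and only if $\ind(F)\le-\chi(F)$ for all $F\in\mathcal F$,
\item a generalised angle structure with angles in $[-\pi,3\pi]$ exists if and only if $\mathcal F$ contains no sphere with $h(F)=1$.
\end{enumerate}
\end{theorem}

One might hope to test (1) and (2) on ordinary normal surfaces, perhaps allowing them to be immersed. Proposition \ref{pro:immersed} shows that this is impossible.

Theorems \ref{thm:bounded} and \ref{thm:sharp} also give an analogue for ideal triangulations of the genus bound of Jaco, Johnson, Spreer and Tillmann \cite{JJST}.

\begin{corollary}\label{cor:genus}
If $M$ is bounded by tori and Klein bottles, then a closed immersed normal surface with $Q$ quadrilaterals has Euler characteristic at least $-4Q$. In some ideal triangulation of $M$, equality is attained by an embedded surface with $Q=1$.
\end{corollary}

Luo and Tillmann also pose the problem of prescribing the areas $A$ of the normal triangles and the curvatures $\kappa$ of the edges of a pseudo-manifold. They give a condition that is necessary when $A\le0$ and sufficient when $A\ge0$, and show that in general it is not an equivalence if $A\neq 0$. Theorem \ref{thm:area} below gives an equivalence for all $(A,\kappa)$ and for arbitrary lower bounds on the angles.

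\begin{remark}
The duality argument comes from \cite{KR2,LT}. Garoufalidis, Hodgson, Hoffman and Rubinstein \cite{GHHR} represent solutions by generalised normal surfaces in their study of the 3D-index, and compute Euler characteristics of spun surfaces from peripherally trivial structures. We reprove what we need of this, and Theorem \ref{thm:minmax} follows by combining it with the duality. The index of a disc is that of Bachman \cite{Ba}. The new steps towards Theorem \ref{thm:bounded} are the observation that only one kind of sphere can force an angle below $-\pi$, a rounding argument, and an analysis of those spheres.

Ge, Jia and Zhang \cite{GJZ} consider the case $A\le0$ of the area-curvature problem, assuming that a semi-angle structure exists; see Section \ref{subsec:example}. Results which provide angle structures on a well-chosen triangulation, such as \cite{HRS,Ge}, answer a different question from ours. We do not know whether $\frac\pi2\ZZ$ can be replaced by $\pi\ZZ$ in the non-orientable case of Theorem \ref{thm:bounded}.
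\end{remark}

\subsection*{Outline of the paper}
Section \ref{sec:prelim} relates solutions of the normal surface equations to embedded surfaces and to angles. Section \ref{sec:proofs} contains the proofs of the statements above. Section \ref{sec:pseudo} treats prescribed areas and curvatures.

\section{Preliminaries}\label{sec:prelim}

This section is written for pseudo-manifolds, so that it serves both later sections.

\subsection{Triangulations and normal coordinates}

A pseudo-manifold $(K;\tri)$ is obtained from finitely many 3--simplices by identifying some of their faces in pairs. The unpaired faces form $\partial K$. In an ideal triangulation all faces are paired and the vertices are deleted. We assume that no edge is identified with itself in reverse. This is automatic for manifolds, and is used only when solutions are interpreted as surfaces. Let $E$ be the set of edges of $\tri$. An edge of one of the unglued 3--simplices is called a \emph{wedge}.

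In a 3--simplex with vertices $0,1,2,3$, the triangle type $t_i$ cuts off the vertex $i$, and the quadrilateral type $ij|kl$ separates the edges $ij$ and $kl$, which it is said to \emph{face}. Let $\triangle$ and $\square$ be the sets of triangle and quadrilateral types in $\tri$. The twelve normal arc types on the boundary of a 3--simplex correspond to the pairs $(t,q)$, since $t$ and $q$ share exactly one arc type.

A vector $s=(x,y)\in\RR^\square\times\RR^\triangle$ gives the arc type $(t,q)$ the \emph{arc number} $y(t)+x(q)$. The solution space $C$ consists of the vectors for which identified arc types have equal arc numbers. Put
\[
C^+=\{s\in C : x(s)\ge0\},
\]
and write $|x|$ for the sum of the entries of $x$. A solution with $x=0$ has constant triangle coordinates around each vertex, so it is a linear combination of the coordinates $\overline S$ of the vertex links $S$.

The \emph{weight} of $s$ on the edge $01$ of a 3--simplex is $y(t_0)+y(t_1)+x(02|13)+x(03|12)$. In each face, the three arc numbers and the three weights determine one another. Hence $s\in C$ if and only if identified edges have equal weights, and we then write $w(s)\in\RR^E$ for these. On $C$, the formal Euler characteristic of \cite{LT} is
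\begin{equation}\label{eq:chi}
\chi^*(s)=|w(s)|-(\text{sum of the arc numbers in the triangles of }\tri)+|x(s)|+|y(s)|.
\end{equation}
It equals the Euler characteristic on immersed normal surfaces.

We use two kinds of solutions from \cite{KR1}. For a tetrahedron $\sigma$, let $W_\sigma$ be the sum of its four triangle types minus the sum of its three quadrilateral types. All its arc numbers vanish, so $\chi^*(W_\sigma)=1$. For an edge $e$, let $W_e$ be the sum of $t_i+t_j-ij|kl$ over the wedges $ij$ at $e$. It has weight $2$ on $e$ and weight $0$ elsewhere. By \eqref{eq:chi}, $\chi^*(W_e)$ is $2$ for an interior edge and $1$ for a boundary edge.

\subsection{Generalised normal surfaces}

\begin{lemma}\label{lem:curves}
Normal isotopy classes of finite systems of disjoint simple closed normal curves on the boundary of a 3--simplex correspond bijectively, through their arc numbers, to vectors $(x,y)\in\ZZ_{\ge0}^3\times\ZZ_{\ge0}^4$ with $\min x=0$. The vector of a system is the sum of the vectors of its components. A component that is not a triangle has $y=0$ and $4|x|$ arcs, and the entries of its $x$ have no common factor.
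\end{lemma}

\begin{proof}
Real arrays of twelve arc numbers that match along the six edges are determined by their six weights. The arrays $y(t)+x(q)$ match and form a space of dimension six, so every matching array has this form. The condition $\min x=0$ makes $(x,y)$ unique. If $x(q_0)=0$, then $y(t)$ is the arc number of $(t,q_0)$, so a curve system has a non-negative integral vector. Conversely, the arcs prescribed by such a vector can be drawn disjointly in exactly one way.

The system for $(x,y)$ is the system for $(x,0)$ together with small triangles around the vertices. No component of the system for $(x,0)$ has an arc of type $(t,q_0)$, so each has $y=0$ and $x(q_0)=0$. The sum of the vectors of all components therefore vanishes at $q_0$, and equals $(x,y)$ by uniqueness. Finally, the system for $(kx,0)$ consists of $k$ parallel copies of the system for $(x,0)$.
\end{proof}

By the lemma, a generalised normal surface $F$, with boundary allowed in $\partial K$, has a coordinate $\overline F\in C^+$, which is additive over components. A helical disc of index $m$ contributes $m+1$ to $|x(\overline F)|$. Comparing \eqref{eq:chi} with a count of the cells of $F$ gives
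\begin{equation}\label{eq:index}
|x(\overline F)|=h(F)+\ind(F),\qquad \chi^*(\overline F)=\chi(F)+\ind(F).
\end{equation}

\begin{lemma}\label{lem:cone}
The cone $C^+$ is generated by the vectors $\pm\overline S$ for the vertex links $S$, the vectors $-W_\sigma$, and finitely many vectors $\overline F$ with $F\in\mathcal F$.
\end{lemma}

\begin{proof}
Being rational and polyhedral, $C^+$ has finitely many integral generators. Given one, add non-negative multiples of the $W_\sigma$ until the least quadrilateral coordinate in each tetrahedron is zero. Then add vertex links until no triangle coordinate is negative. Lemma \ref{lem:curves} now gives curve systems which agree on paired faces. Spanning them by disjoint discs produces a generalised normal surface with the given coordinate. Each component either belongs to $\mathcal F$ or has $x=0$.
\end{proof}

\subsection{Angles, areas and curvatures}

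Suppose that each wedge is given a real angle. The \emph{area} of an $n$--gon with angles is its angle sum minus $(n-2)\pi$. The \emph{curvature} of an edge with angle sum $\Theta(e)$ is $2\pi-\Theta(e)$ for an interior edge and $\pi-\Theta(e)$ for a boundary edge. The necessity in the next lemma is \cite[Lemma 15]{LT}.

\begin{lemma}\label{lem:forms}
Let $A\in\RR^\triangle$, $B\in\RR^\square$ and $\kappa\in\RR^E$. There are angles with triangle areas $A$, quadrilateral areas $B$ and curvatures $\kappa$ if and only if
\begin{equation}\label{eq:GB}
2\pi\chi^*(s)=A\cdot y(s)+B\cdot x(s)+\kappa\cdot w(s)\qquad\text{for all } s\in C.
\end{equation}
The angle at the wedge $ij$ is then
\begin{equation}\label{eq:angle}
\alpha(ij)=\tfrac12\big(A(t_i)+A(t_j)-B(ij|kl)\big).
\end{equation}
\end{lemma}

\begin{proof}
Given angles, \eqref{eq:angle} is immediate from the definition of area. Let $n$ and $n_\partial$ be the sums of the arc numbers of $s$ in the interior and boundary triangles of $\tri$. The total weight on the boundary edges is $n_\partial$, and so
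\begin{align*}
A\cdot y+B\cdot x&=\Theta\cdot w-\pi(2n+n_\partial)+2\pi(|x|+|y|),\\
\kappa\cdot w&=2\pi|w|-\pi n_\partial-\Theta\cdot w .
\end{align*}
Their sum is \eqref{eq:GB}.

Conversely, assume \eqref{eq:GB} and define angles by \eqref{eq:angle}. Taking $s=W_\sigma$ gives $\sum_{t\subset\sigma}A(t)-\sum_{q\subset\sigma}B(q)=2\pi$, so the angles of $t_i$ add up to $A(t_i)+\pi$. The triangle areas are thus $A$, and by \eqref{eq:angle} the quadrilateral areas are $B$. Taking $s=W_e$ gives $\pi\chi^*(W_e)=\Theta(e)+\kappa(e)$, so the curvatures are $\kappa$.
\end{proof}

The generalised angle structures of the introduction are the case $A=0$, $\kappa=0$. By \eqref{eq:angle}, the two wedges faced by $q$ then have the same angle $\alpha(q)$. Hence $\alpha\in\RR^\square$ is a generalised angle structure on $(M;\tri)$ if and only if
\begin{equation}\label{eq:dual}
\alpha\cdot x(s)=-\pi\chi^*(s)\qquad\text{for all } s\in C.
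\end{equation}

\subsection{Peripheral holonomy}

Suppose that $M$ is oriented and bounded by tori, and let $L$ be the union of the vertex links. Label the vertices of 3--simplices only in ways that agree with the orientation. The cyclic order $q=01|23$, $q'=02|13$, $q''=03|12$ does not depend on the choice of such a labelling. Orient $L$ so that an arc in $t_0$ running from the face $012$ to the face $013$ has the corner at $01$ on its left.

An oriented closed normal curve $\gamma$ in $L$ cuts off a corner each time it crosses a triangle. Its \emph{holonomy} $H_\alpha(\gamma)$ is the sum of the angles of the corners cut off on the left, minus the sum of those cut off on the right. We call $\alpha$ \emph{peripherally trivial} if $H_\alpha(\gamma)=0$ for every essential simple $\gamma$. On a non-orientable manifold, the term refers to the lift to the orientable double cover.

\begin{theorem}[Neumann {\cite[Lemma 6.1]{Ne}}]\label{thm:neumann}
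Any ideal triangulation of an orientable 3--manifold bounded by tori has a peripherally trivial generalised angle structure with angles in $\pi\ZZ$.
\end{theorem}

Define $J\colon\RR^E\to\RR^\square$ by
\[
(Jz)(01|23)=z_{02}+z_{13}-z_{03}-z_{12},
\]
where $z_{ij}$ is the value of $z$ on the image of the edge $ij$. These vectors are combinations of the leading--trailing deformations of \cite{FG}, and the following lemma is a form of the symplectic relations of Neumann and Zagier \cite{NZ}.

\begin{lemma}\label{lem:J}
If $\alpha$ is a generalised angle structure, then so is $\alpha+Jz$, and the two have the same holonomy along every closed normal curve.
\end{lemma}

\begin{proof}
The three values of $Jz$ in a tetrahedron add up to zero. Give the side of $t_i$ in the face $ijk$ the number $\psi=z_{jk}-z_{ij}-z_{ik}$. This depends only on the corresponding edge of $L$. An oriented normal arc in a triangle contributes $\psi(\text{exit side})-\psi(\text{entry side})$ to $H_{Jz}$. So $H_{Jz}$ vanishes on all closed normal curves. Applied to small loops around the vertices of $L$, this shows that the angle sums at the edges of $\tri$ are unchanged.
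\end{proof}

Call $x\in\RR^\square$ \emph{balanced} if $x\cdot Jz=0$ for all $z$. Written out, these are Tollefson's matching equations \cite{To}: for each edge $e$,
\begin{equation}\label{eq:Q}
\sum_{q\text{ facing }e}\big(x(q')-x(q'')\big)=0,
\end{equation}
with one term for each wedge at $e$. By \eqref{eq:dual} and Lemma \ref{lem:J}, $x(s)$ is balanced for every $s\in C$.

\section{Proofs of Theorems \ref{thm:bounded}, \ref{thm:sharp} and \ref{thm:minmax}}\label{sec:proofs}

We use Farkas's lemma in the following forms; see \cite[Section 1.4]{Zi}.

\begin{lemma}\label{lem:farkas}
Let $V$ be a finite-dimensional real vector space, and let $\xi\colon V\to\RR^m$ and $\varphi\colon V\to\RR$ be linear.
\begin{enumerate}
\item There is $\beta\ge0$ with $\varphi=\beta\cdot\xi$ if and only if $\varphi(v)\ge0$ whenever $\xi(v)\ge0$.
\item All entries of $\beta$ can be taken positive if and only if, in addition, $\varphi(v)>0$ whenever $\xi(v)\ge0$ and $\xi(v)\neq0$.
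\item Given $b\in\RR^m$, there is $v$ with $\xi(v)+b\ge0$ if and only if $x\cdot b\ge0$ for every $x\ge0$ orthogonal to the image of $\xi$.
\end{enumerate}
\end{lemma}

Part (2) is part (1) applied to $\varphi-\varepsilon|\xi|$ for small $\varepsilon>0$, since the cone $\{\xi\ge0\}$ is finitely generated. We start with Theorem \ref{thm:minmax}, whose proof is the model for that of Theorem \ref{thm:bounded}.

\subsection*{Proof of Theorem \ref{thm:minmax}}

Fix $c\in\RR$ and write $\alpha(q)=c+\beta(q)$. By \eqref{eq:dual} and Lemma \ref{lem:farkas}(1), there is a generalised angle structure with all angles at least $c$ if and only if
\[
-\pi\chi^*(s)\ge c\,|x(s)|\qquad\text{for all } s\in C^+ .
\]
Both sides vanish on the vertex links. For $s=-W_\sigma$ the inequality says $c\le\pi/3$. For $s=\overline F$ it says, by \eqref{eq:index}, that $c$ is at most the number attached to $F$ in the theorem. By Lemma \ref{lem:cone}, finitely many of these inequalities imply all the others. This proves the formula and shows that the least number exists.

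Statements (1) and (2) follow at once. For (3), note that if all angles are at least $-\pi$, then all are at most $3\pi$. The number attached to $F$ is less than $-\pi$ exactly when $\chi(F)>h(F)$, that is, when $F$ is a sphere with $h(F)=1$. \qed

\subsection*{Proof of Theorem \ref{thm:bounded}}

If a generalised angle structure exists, then \eqref{eq:dual} shows that each vertex link has Euler characteristic zero. So (2) implies (1). For the converse, assume first that $M$ is oriented.

Call a tetrahedron $\sigma$ \emph{exceptional} if some generalised normal sphere has exactly one helical disc, and this disc lies in $\sigma$. Call the other tetrahedra \emph{ordinary}. To keep control of the holonomy, we must consider all balanced vectors, and not only those that come from closed surfaces.

\begin{lemma}\label{lem:key}
Let $\alpha$ be a peripherally trivial generalised angle structure, and let $x\ge0$ be balanced.
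\begin{enumerate}
\item If $x$ vanishes on the exceptional tetrahedra, then $\sum_q x(q)(\alpha(q)+\pi)\ge0$.
\item If $x$ is the vector of a single helical disc, then $\sum_q x(q)(\alpha(q)+\pi)\ge-\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors in (1) form a rational polyhedral cone, so we may assume that $x$ is integral. The vector $(1,1,1)$ in one tetrahedron is balanced and contributes $4\pi$ to the sum. Hence we may also assume that $x$ has a zero entry in each tetrahedron. Both assumptions hold automatically in (2).

\emph{Gluing a surface.} In each 3--simplex $\sigma$, take disjoint discs spanning the curve system with vector $(x|_\sigma,0)$. Add normal triangles $(t,k)$, $k=1,2,\dots$, of each type $t$, converging to the corresponding vertex. Each corner of each face now carries a sequence of arcs, which we number $1,2,\dots$ starting from the centre of the face. The side of $(t,k)$ of type $(t,q)$ has number $k+x(q)$. Along paired faces, glue corresponding arcs with equal numbers.

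The corners of discs on the edge $01$ form a doubly infinite sequence. Each of the faces $012$ and $013$ numbers this sequence by $\ZZ$: the end of its $k$th arc around $0$ receives $k$, and the end of its $k$th arc around $1$ receives $1-k$. The gluings preserve these numbers. Passing from $012$ to $013$ adds $x(02|13)-x(03|12)$. By \eqref{eq:Q}, one circuit around an edge of $\tri$ returns every corner to itself. We obtain a surface $\Sigma$ in which each vertex has one corner in each wedge at the corresponding edge. Its compact components are generalised normal surfaces.

\emph{Removing the ends.} Take triangles $(t,k)$ for all $k\in\ZZ$, number their sides by the same formula, and glue sides with equal numbers. By \eqref{eq:Q} again, the result is an unbranched covering $\widehat L\to L$, on which $\ZZ$ acts by shifting $k$. The surfaces $\Sigma$ and $\widehat L$ coincide where $k$ is sufficiently large.

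Let $L_0$ be a component of $L$. If the covering is trivial over $L_0$, then all but finitely many triangles of $\Sigma$ over $L_0$ lie in components which are copies of $L_0$. Otherwise the kernel of the monodromy $\pi_1(L_0)\to\ZZ$ is generated by an essential simple closed curve $\gamma$, which we take to be normal. The preimage of $L_0$ then consists of finitely many open annuli whose cores are lifts of $\gamma$. On each annulus, $k$ tends to $+\infty$ at one end and to $-\infty$ at the other. Choose in each a lift of $\gamma$ far towards the positive end, and delete from $\Sigma$ the part of the annulus beyond it.

Do this for every $L_0$, and discard all components without helical discs. What remains is a compact surface containing all the helical discs, whose boundary curves are lifts of essential simple closed normal curves in $L$.

\emph{Gauss--Bonnet.} Let $F$ be a component of this surface, and let $x_F$ be the sum of the vectors of its helical discs. Give the old corners the angles of their wedges, and give the new corners on $\partial F$ the angle $\pi/2$. The angle sum is $2\pi$ at interior vertices and $\pi$ at boundary vertices. Hence $2\pi\chi(F)$ is the sum of the areas of the cells.

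An uncut triangle has area zero. An arc cutting off a corner of angle $\theta$ divides a triangle into a part of area $\theta$, containing that corner, and a part of area $-\theta$. By additivity, the area of any piece of a triangle is the sum of $\pm\theta$ over the cutting arcs in its boundary, with the plus sign when the corner and the piece lie on the same side of the arc. So each boundary curve contributes $\pm H_\alpha(\gamma)=0$ to the total area.

A helical disc with vector $d$ has $4|d|$ corners and angle sum $\sum_q d(q)(2\pi-2\alpha(q))$. Its area is therefore $2\pi-2\sum_q d(q)(\alpha(q)+\pi)$. Adding up gives
\begin{equation}\label{eq:key}
\sum_q x_F(q)\big(\alpha(q)+\pi\big)=\pi\big(h(F)-\chi(F)\big).
\end{equation}
Since $F$ is connected and $h(F)\ge1$, the right side is non-negative unless $F$ is a sphere with $h(F)=1$, when it equals $-\pi$. In case (1) no such sphere occurs, and we sum \eqref{eq:key} over the components. In case (2) there is only one component.
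\end{proof}

We now modify Neumann's structure in two steps. Write it as $\pi a_0$, where $a_0\in\ZZ^\square$.

\emph{Step 1: the ordinary tetrahedra.} Apply Lemma \ref{lem:farkas}(3) to the coordinates of $J$ in the ordinary tetrahedra, with $b(q)=a_0(q)+1$. Its hypothesis is Lemma \ref{lem:key}(1). We obtain $z\in\RR^E$ such that $a_0+Jz\ge-1$ on these tetrahedra. The three values in a tetrahedron add up to $1$, so they lie in $[-1,3]$.

Write $z=\lfloor z\rfloor+r$ with $r\in[0,1)^E$. Each entry of $Jr$ is a difference of two numbers in $[0,2)$, so it has absolute value less than $2$. Thus $a=a_0+J\lfloor z\rfloor$ is integral, and its entries on the ordinary tetrahedra lie in $(-3,5)$, hence in $[-2,4]$. By Lemma \ref{lem:J}, $\pi a$ is a peripherally trivial generalised angle structure.

\emph{Step 2: the exceptional tetrahedra.} Let $\sigma$ be exceptional. Let $x$ and $w$ be the quadrilateral coordinates and the weights of a sphere whose only helical disc lies in $\sigma$. We regard vectors supported in $\sigma$ as elements of $\RR^3$, and put $\one=(1,1,1)$.

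For $z\in\RR^E$, let $u(z)\in\RR^3$ list the sums of $z$ over the three pairs of opposite edges of a tetrahedron. On that tetrahedron, $Jz$ is the cross product $u(z)\times\one$. By the formula for the weights, $u(w)+2x$ is a multiple of $\one$ on $\sigma$, and $u(w)$ is a multiple of $\one$ on every other tetrahedron. Therefore
\[
Jw=-2\,x\times\one\neq0\ \text{ on }\sigma,\qquad Jw=0\ \text{ elsewhere}.
\]
So adding an integer multiple of $Jw$ to $a$ changes only $\sigma$, and keeps $\pi a$ a peripherally trivial structure with angles in $\pi\ZZ$.

As $Jw\neq0$ on $\sigma$, there is an edge whose indicator function has a non-constant vector $u\in\{0,1,2\}^3$ on $\sigma$. Since $x$ is balanced, $x\cdot(u\times\one)=0$, so $x$ is a linear combination of $u$ and $\one$. Now $\min x=0$ and the entries of $x$ have no common factor. Hence $x$ is a permutation of $(1,0,0)$, $(1,1,0)$ or $(2,1,0)$.

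The vector $x^\dagger=\max(x)\one-x$ is also balanced. It is also the vector of a single disc: $(1,0,0)$ gives a quadrilateral, $(1,1,0)$ gives an octagon, and in the third case $x^\dagger$ is the image of $x$ under a symmetry of the 3--simplex. Writing $(a_1,a_2,a_3)$ for $a|_\sigma$, we apply Lemma \ref{lem:key}(2) to both $x$ and $x^\dagger$. Up to renumbering there are two cases.

Suppose that $\{x,x^\dagger\}=\{(1,0,0),(0,1,1)\}$. Then $a_1\ge-2$ and $a_2+a_3\ge-3$. Since $a_1+a_2+a_3=1$, this gives $-2\le a_1\le4$ and $|a_2+a_3|\le3$. Here $Jw=\pm(0,2,-2)$, so we can arrange that $|a_2-a_3|\le2$. The integers $a_2$ and $a_3$ then lie in $[-2,2]$.

Suppose that $\{x,x^\dagger\}=\{(2,0,1),(0,2,1)\}$. Then $2a_1+a_3\ge-4$ and $2a_2+a_3\ge-4$, which together say that $|a_1-a_2|\le5$. Here $Jw=\pm(2,2,-4)$, so we can arrange that $-2\le a_3\le1$, that is, $0\le a_1+a_2\le3$. The integers $a_1$ and $a_2$ then lie in $[-\frac52,4]$, hence in $[-2,4]$.

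Treating the exceptional tetrahedra one after another completes the proof for orientable $M$. If $M$ is not orientable, apply the result to the orientable double cover, which is bounded by tori. Average the structure obtained with its image under the covering involution. The average is peripherally trivial, has angles in $\frac\pi2\ZZ\cap[-2\pi,4\pi]$, and descends to $M$. \qed

\subsection*{Proofs of Theorem \ref{thm:sharp} and Corollary \ref{cor:genus}}

Suppose that a triangle in a triangulation of $S^3$ has three distinct vertices. It is then an embedded disc. Undoing its face pairing gives a \emph{pillow}, a triangulated ball bounded by two triangles with a common boundary. A pillow can be \emph{inserted} into a triangle of any triangulation: undo that face pairing and glue the pillow between the two faces, so that collapsing it restores the pairing. The underlying space does not change, because a 3--simplex with a pillow attached to one face is homeomorphic to the 3--simplex, respecting the four faces. The only new vertices are the interior vertices of the pillow.

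Fold a 3--simplex by the pairing $012\to013$ to get a ball, and double this ball. The result is a triangulation of $S^3$ with two tetrahedra $\sigma_1,\sigma_2$ and three vertices. The edge $23$ has degree two, and the folded triangle $f_i$ of $\sigma_i$ has three distinct vertices. Let $q_i$ be the type $01|23$ in $\sigma_i$. We make three insertions.
\begin{enumerate}
\item Cut along $f_1$, and insert the resulting pillow into a one-vertex triangulation of $S^3$ (see \cite{JR}). This gives a one-vertex triangulation of $S^3$ containing $f_2$.
\item Cut the boundary of a 4--simplex with vertices $v_0,\dots,v_4$ along $v_0v_1v_2$. Insert this pillow into $f_2$, matching $v_0,v_1,v_2$ with $0,1,2$. This gives a triangulation of $S^3$ whose only vertices are the three distinct vertices of $v_2v_3v_4$.
\item Cut along $v_2v_3v_4$, and insert the pillow into any ideal triangulation $\tri_0$ of $M$.
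\end{enumerate}
The last pillow has no interior vertex, so the result is an ideal triangulation $\tri$ of $M$.

Let $R$ consist of the tetrahedra of $\tri_0$ and of the 4--simplex, with the face pairings among them. One can also obtain $R$ as follows: insert into $\tri_0$ the boundary of the 4--simplex cut along $v_2v_3v_4$, and then cut along $v_0v_1v_2$. Before this cut, the links of $v_0$ and $v_1$ are spheres and the link of $v_2$ is a torus or a Klein bottle. The cut slits each of these links along one arc with distinct ends. So the links of $v_0,v_1,v_2$ in $R$ have Euler characteristics $1,1,-1$, and each has two boundary vertices.

Let $\alpha$ be a generalised angle structure on $\tri$, and let $\theta_{ij}$ be the angle sum in $R$ at the edge $v_iv_j$. In the three links, all triangles have area zero and all interior vertices have angle sum $2\pi$. The Gauss--Bonnet formula gives
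\[
\theta_{01}+\theta_{02}=0,\qquad\theta_{01}+\theta_{12}=0,\qquad\theta_{02}+\theta_{12}=4\pi .
\]
Hence $\theta_{01}=-2\pi$. In $\tri$, the edge $v_0v_1$ has just one further wedge, namely $01$ in $\sigma_2$. So $\alpha(q_2)=4\pi$. The edge $23$ still has degree two, so $\alpha(q_1)=-2\pi$. This proves Theorem \ref{thm:sharp}.

The inequality in Corollary \ref{cor:genus} follows from \eqref{eq:dual} and Theorem \ref{thm:bounded}. In the triangulation just built, $\alpha(q_2)$ is constant on the non-empty affine space of generalised angle structures. So the indicator function of $q_2$ is a linear combination of the coefficient vectors $-x(W_\sigma)$ and $-x(W_e)$ of the defining equations. It is thus $x(s)$ for some $s\in C$. The triangle coordinates of $s$ at any one vertex differ by integers, so adding real multiples of vertex links makes them non-negative integers. We obtain an embedded normal surface with one quadrilateral, and its Euler characteristic is $-4$ by \eqref{eq:dual}. \qed

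\subsection*{Immersed normal surfaces do not suffice}

\begin{proposition}\label{pro:immersed}
Some cusped hyperbolic 3--manifold has an ideal triangulation with no semi-angle structure, in which every closed immersed normal surface containing a quadrilateral has negative Euler characteristic.
\end{proposition}

\begin{proof}
The figure-eight knot complement has an ideal triangulation with all edges of degree six. By residual finiteness, there is a finite cover in which the six triangles $f_1,\dots,f_6$ around some edge $e$ are distinct. For $i=1,3,5$, perform a 0--2 move along $f_i\cup f_{i+1}$. That is, cut along these triangles and insert two tetrahedra $\rho_i,\rho_i'$, glued to each other by the identity on the faces $012$ and $013$, with their edges $23$ in place of $e$. Let $\rho_i'$ be on the side of the old wedge between $f_i$ and $f_{i+1}$. The common edge $01$ has degree two, and so does the edge $23$ of $\rho_i'$. The edges $23$ of $\rho_1,\rho_3,\rho_5$ form, with three old wedges, a single edge $e_0$.

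In a semi-angle structure, both angles at an edge of degree two equal $\pi$. So $01|23$ would have angle $\pi$ in each $\rho_i$, and the angle sum at $e_0$ would be at least $3\pi$. Hence there is no semi-angle structure.

In each $\rho_i'$, give $01|23$ the angle $5\pi/3$ and the other two types the angle $-\pi/3$. Give all remaining types the angle $\pi/3$. This is a generalised angle structure $\alpha$.

Let $F$ be a closed immersed normal surface. At a vertex of $F$ on an edge of degree two, two discs meet and share both of their arcs at that vertex. If one is a quadrilateral, so is the other. The edge $01$ therefore pairs the quadrilaterals of negative angle in $\rho_i'$ with distinct quadrilaterals in $\rho_i$, and their contributions to $\alpha\cdot x(\overline F)$ cancel. If there is any quadrilateral of negative angle, the edge $23$ of $\rho_i'$ shows that there is also a quadrilateral in an old tetrahedron. So $\alpha\cdot x(\overline F)>0$ whenever $F$ contains a quadrilateral, and then $\chi(F)<0$ by \eqref{eq:dual}.
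\end{proof}

\section{Angle structures for pseudo-manifolds}\label{sec:pseudo}

We return to a pseudo-manifold $(K;\tri)$, possibly with boundary, and fix arbitrary $A\in\RR^\triangle$ and $\kappa\in\RR^E$. As in \cite{LT}, real angles on the wedges with triangle areas $A$ and curvatures $\kappa$ form a \emph{generalised angle structure with area-curvature $(A,\kappa)$}. The terms semi-angle structure and angle structure again mean that the angles are non-negative and positive, respectively.

\subsection{Necessary and sufficient conditions}

Luo and Tillmann compare $\chi^*$ with the function
\[
\chi^{(A,\kappa)}(s)=\frac1{2\pi}\big(A\cdot y(s)+\kappa\cdot w(s)\big).
\]
This leaves out the quadrilaterals. We give each quadrilateral the largest area that the bounds on the two wedges it faces allow. For a real function $\lambda$ on the wedges, put
\begin{gather*}
B_\lambda(ij|kl)=\min\big\{A(t_i)+A(t_j)-2\lambda(ij),\ A(t_k)+A(t_l)-2\lambda(kl)\big\},\\
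\chi_\lambda^{(A,\kappa)}(s)=\chi^{(A,\kappa)}(s)+\frac1{2\pi}\,B_\lambda\cdot x(s).
\end{gather*}

\begin{theorem}\label{thm:area}
For all $A$, $\kappa$ and $\lambda$, the following conditions are equivalent:
\begin{enumerate}
\item there is a generalised angle structure $\alpha$ with area-curvature $(A,\kappa)$ and $\alpha\ge\lambda$,
\item $\chi^*(s)\le\chi_\lambda^{(A,\kappa)}(s)$ for all $s\in C^+$,
\item the following hold:
\begin{enumerate}
\item $\chi(S)=\chi^{(A,\kappa)}(\overline S)$ for each vertex link $S$,
\item $\sum_{t\subset\sigma}A(t)\le2\pi+\sum_{q\subset\sigma}B_\lambda(q)$ for each tetrahedron $\sigma$,
\item $\chi(F)+\ind(F)\le\chi_\lambda^{(A,\kappa)}(\overline F)$ for each $F\in\mathcal F$.
\end{enumerate}
\end{enumerate}
They remain equivalent if one requires $\alpha>\lambda$ at every wedge in (1), strict inequality for $x(s)\neq0$ in (2), and strict inequality in (b) and (c).
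\end{theorem}

The case $\lambda=0$ decides the existence of semi-angle and angle structures. Since $B_0\le0$ when $A\le0$, and $B_0\ge0$ when $A\ge0$, it contains \cite[Propositions 17 and 18]{LT}.

Three positive angles with sum greater than $\pi$ need not be those of a spherical triangle. A different choice of $\lambda$ takes care of this.

\begin{corollary}\label{cor:geometric}
Let $\lambda(ij)=\frac12\max\{0,A(t_i),A(t_j)\}$. The strict conditions of Theorem \ref{thm:area} hold for this $\lambda$ if and only if there is an angle structure with area-curvature $(A,\kappa)$ in which every normal triangle has the angles of a hyperbolic, Euclidean or spherical triangle.
\end{corollary}

The lower bound in Theorem \ref{thm:bounded} persists for non-negative areas and curvatures.

\begin{corollary}\label{cor:positive}
Let $A\ge0$ and $\kappa\ge0$. If there is a generalised angle structure with area-curvature $(A,\kappa)$, then there is one with all angles at least $-2\pi$.
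\end{corollary}

\subsection{Proofs of Theorem \ref{thm:area} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:area}]
By Lemma \ref{lem:forms}, the structures with area-curvature $(A,\kappa)$ correspond to the vectors $B$ satisfying \eqref{eq:GB}. By \eqref{eq:angle}, one has $\alpha\ge\lambda$ at both wedges faced by $q$ if and only if $B(q)\le B_\lambda(q)$, and likewise for strict inequalities. In terms of $\beta=B_\lambda-B$, equation \eqref{eq:GB} reads
\[
2\pi\big(\chi_\lambda^{(A,\kappa)}(s)-\chi^*(s)\big)=\beta\cdot x(s)\qquad\text{for all } s\in C.
\]
Parts (1) and (2) of Lemma \ref{lem:farkas} now give the equivalence of (1) and (2) in both forms. Conditions (a), (b) and (c) are condition (2) for $s=\pm\overline S$, $s=-W_\sigma$ and $s=\overline F$, by \eqref{eq:index}. These vectors generate $C^+$ by Lemma \ref{lem:cone}, and only the first kind have $x=0$. So (2) and (3) are equivalent in both forms.
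\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geometric}]
Consider three numbers $\theta_m$ with sum $\pi+A(t)$. If $A(t)\le0$, they are the angles of a hyperbolic or Euclidean triangle exactly when they are positive. If $A(t)>0$, they are the angles of a spherical triangle exactly when the sides $\pi-\theta_m$ of the polar triangle satisfy the strict triangle inequalities, the perimeter being automatically less than $2\pi$. These inequalities say that $\theta_m>A(t)/2$ for each $m$. The wedge $ij$ supplies a corner to $t_i$ and to $t_j$, so together the conditions are $\alpha>\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:positive}]
Take $\lambda=-2\pi$, so that $B_\lambda\ge4\pi$. Condition (a) holds by \eqref{eq:GB}, and it implies $A(t)\le4\pi$ for all $t$. Number the vertices of $\sigma$ so that $A(t_i)$ is non-decreasing in $i$. Then $B_\lambda(01|23)\ge A(t_0)+A(t_1)$, $B_\lambda(02|13)\ge A(t_2)$ and $B_\lambda(03|12)\ge4\pi\ge A(t_3)$. This gives (b). For $F\in\mathcal F$,
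\[
\chi_\lambda^{(A,\kappa)}(\overline F)\ge2|x(\overline F)|=2h(F)+2\ind(F)\ge\chi(F)+\ind(F),
\]
which is (c).
\end{proof}

\subsection{Example}\label{subsec:example}

We revisit, with different labels, the example used in \cite{LT} to exhibit the gap between the necessary and the sufficient condition. Pair the faces of one 3--simplex by $012\to013$ and $023\to123$. This triangulates $S^3$ with two edges of degree one and one edge of degree four. The cone $C^+$ is generated by the two vertex links with either sign, together with
\[
T=01|23\qquad\text{and}\qquad R=02|13+03|12 .
\]
The vector $T$ is a torus with weights $(0,0,1)$. The vector $R$, viewed in \cite{LT} as a branched projective plane, is here an embedded sphere made of one octagon. It has weights $(2,2,1)$ and $\chi^*(R)=3$.

For $\theta\in\RR$, take the constant functions $A=\frac32\theta-\pi$ and $\kappa=2\pi-\theta$. Condition (a) holds, $B_0=3\theta-2\pi$, and
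\[
2\pi\big(\chi_0^{(A,\kappa)}-\chi^*\big)(T)=2\theta,\qquad 2\pi\big(\chi_0^{(A,\kappa)}-\chi^*\big)(R)=\theta .
\]
By Theorem \ref{thm:area}, there is a semi-angle structure exactly when $\theta\ge0$ and an angle structure exactly when $\theta>0$. In comparison, the necessary condition of \cite{LT} holds for all negative $\theta$, and the sufficient condition for an angle structure fails for $\theta\ge\frac45\pi$.

At $\theta=0$ we have $A\le0$, the zero angles form a semi-angle structure, and $\chi^{(A,\kappa)}(s)-\chi^*(s)=|x(s)|$ is positive for all $s\in C^+$ with $x(s)\neq0$. Yet there is no angle structure. These are the hypotheses of \cite[Theorem 1.1]{GJZ}, so that statement needs a further assumption. The term $B_0$ cannot be dropped from the criterion even when a semi-angle structure is known to exist.

\end{document}
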